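\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\eop}{\textrm{\hspace{1em}$\square$}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\renewcommand{\a}{\mathbf a}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sM}{\mathcal M}
\newcommand{\bI}{\mathbf I}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\dv}{\underline\dim\,}

\begin{document}

\begin{center}
\large Invariant representations of a quiver with automorphism:\\
a direct proof of a theorem of Hubery
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hubery proved that the orbit sums of indecomposable representations of a quiver with an admissible automorphism have as dimension vectors the positive roots of a symmetrisable Kac-Moody Lie algebra. We give a short proof which uses neither skew group algebras nor Kac's Theorem, and which works in every characteristic. The representations for the fundamental region are built by repeatedly choosing an eigenvector in a space of extensions.
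\end{abstract}

MSC (2020): 16G20 (17B67).

\section{Introduction}

By Kac's Theorem \cite{Kac1,Kac2}, the indecomposable representations of a quiver without loops detect the positive roots of a symmetric Kac-Moody Lie algebra. Symmetrisable algebras arise by folding \cite{Lu}. An admissible automorphism $\a$ of a quiver $Q$ determines a valued graph $\Gamma$, together with an isomorphism $f$ from the $\a$-invariant part of the root lattice of $Q$ to the root lattice of $\Gamma$.

Hubery \cite{Hub1} found the representations which detect the roots of $\Gamma$. Call $X$ an ii-representation (for `isomorphically invariant') if it is isomorphic to its twist ${}^\a X$. Call it an ii-indecomposable if, in addition, it is non-zero and not a direct sum of two non-zero ii-representations. We prove the following.

\begin{Thm}\label{Main}
Let $\a$ be an admissible automorphism of a finite quiver $Q$, let $\Gamma$ be the associated valued graph, and let $k$ be any algebraically closed field.
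\begin{enumerate}
\item There is an ii-indecomposable over $k$ of dimension vector $\alpha$ if and only if $f(\alpha)$ is a positive root of $\mathfrak g(\Gamma)$.
\item If this root is real, then the ii-indecomposable is unique up to isomorphism and has exactly $\frac12(f(\alpha),f(\alpha))_\Gamma$ indecomposable summands.
\end{enumerate}
\end{Thm}

When the characteristic of $k$ does not divide the order of $\a$, this is Theorem 1 of \cite{Hub1}. The difficulty is to realise the imaginary roots. Hubery uses the duality of Reiten and Riedtmann \cite{RR} for skew group algebras to construct a second quiver $\widetilde Q$. He applies Kac's Theorem to both $Q$ and $\widetilde Q$, compares three Weyl groups, and shows by a combinatorial argument that the roots of $\widetilde Q$ map onto those of $\Gamma$. Hou and Yang \cite{HY} follow the same route for abelian groups. Related work includes \cite{CW}, on skew group algebras of $p$-groups in characteristic $p$, and \cite{Fei}, which applies Hubery's theorem to species over Laurent series fields.

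We work with $Q$ alone, up to orientation. The main observation is that if two ii-representations have a non-split extension, then they have one whose middle term is again an ii-representation: take an eigenvector of $\a$ on $\Ext^1$. In \S3 we use this twice. The first use gives a semistable ii-representation for each indivisible vector in the fundamental region, and the second gives ii-indecomposables for all its multiples. In \S4 we show that the number of ii-indecomposables is independent of the orientation, and in \S5 reflection functors finish the proof.

Kac's Theorem is not assumed; its description of the dimension vectors is the case $\a=1$. In fact \S\S4--5 follow the corresponding steps in its usual proof \cite{Kac1,Kac2,KR}, while \S3 replaces both the dimension estimates and the classification of tame quivers used there. The generalisation therefore needs less than the theorem from which it was first deduced. Besides basic facts on representations and roots, we quote only reflection functors, Lang's Theorem and the Lefschetz principle.

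Several ideas are borrowed. The counting argument of \S4 is Kac's, with $\a$ inserted; Deng and Du \cite{DD} give a version for species. We claim no originality for this step, and have not been able to compare it in detail with Hubery's thesis \cite{Hub2}. In \S3 the notion of semistability is King's \cite{King}, the form $\theta_0$ is Schofield's \cite{Sch}, and the identity (\ref{square}) goes back to Kac (see \cite{KR}). Exchanging a maximal destabilising subobject with its quotient is in the spirit of Langton \cite{Lan}, and the iterated extensions are in the spirit of Ringel's simplification \cite{Rin}. What we believe to be new is the construction of \S3, and with it the removal of the hypothesis on the characteristic.

\section{Folded Roots and Invariant Representations}

Let $Q$ have vertex set $\sI$. Admissibility means that no arrow has both ends in one $\a$-orbit. Thus $Q$ has no loops, but oriented cycles are allowed. All representations are finite dimensional. The Euler form $\langle\alpha,\beta\rangle:=\sum_i\alpha_i\beta_i-\sum_{\rho:i\to j}\alpha_i\beta_j$ on $\bZ\sI$ is $\a$-invariant and satisfies \cite{Rin}
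\begin{equation}\label{Euler}
\langle\dv U,\dv V\rangle=\dim\Hom(U,V)-\dim\Ext^1(U,V).
\end{equation}
Put $(\alpha,\beta):=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$. We write $\alpha>0$ if $\alpha$ is non-zero and has no negative coordinate.

Let $\bI$ be the set of vertex orbits. For $\bi\in\bI$ put $d_\bi:=|\bi|$ and $e_\bi:=\sum_{i\in\bi}e_i$. The $e_\bi$ form a basis of the invariant vectors, and $f$ takes coordinates in this basis. From now on we suppress $f$. The number $b_{\bi\bj}:=(e_\bi,e_\bj)$ is $2d_\bi$ if $\bi=\bj$, and otherwise is minus the number of arrows between the two orbits. By definition $\Gamma$ has generalised Cartan matrix $(b_{\bi\bj}/d_\bi)$, and $(-,-)_\Gamma$ is the restriction of $(-,-)$.

The simple reflections of $Q$ at the vertices of $\bi$ commute. Their product
$$s_\bi:\alpha\mapsto\alpha-\sum_{i\in\bi}(\alpha,e_i)e_i$$
commutes with $\a$. For invariant $\alpha$ and $i\in\bi$ we have $(\alpha,e_\bi)=d_\bi(\alpha,e_i)$, so $s_\bi$ restricts to the simple reflection $r_\bi$ of $\Gamma$.

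The fundamental region $F_\Gamma$ consists of the invariant $\alpha>0$ which have connected support in $\Gamma$ and satisfy $(\alpha,e_\bi)\leq0$ for all $\bi$. We use the following standard facts (\cite{Kac3}, \S1.3 and Lemmas 1.6, 3.7 and 5.3). Every root is positive or negative and has connected support; $r_\bi$ permutes the positive roots other than $e_\bi$; and every element of $F_\Gamma$ is a root. The real roots are the images of the $e_\bi$ under the Weyl group.

The twist of a representation is given by $({}^\a X)_i=X_{\a^{-1}(i)}$ and $({}^\a X)_\rho=X_{\a^{-1}(\rho)}$. It is an exact $k$-linear autoequivalence. By the Krull-Remak-Schmidt Theorem, $X$ is an ii-representation exactly when the multiplicities of its indecomposable summands are constant along $\a$-orbits. Hence the ii-indecomposables are the direct sums over single orbits of isomorphism classes of indecomposables, and each ii-representation is uniquely a direct sum of ii-indecomposables.

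\begin{Lem}\label{Eigen}
If $U$ and $V$ are ii-representations with $\Ext^1(U,V)\neq0$, then there is a non-split exact sequence $0\to V\to E\to U\to0$ in which $E$ is an ii-representation.
\end{Lem}

\textit{Proof.} Fix isomorphisms ${}^\a U\cong U$ and ${}^\a V\cong V$. Twisting then induces a linear automorphism of the finite dimensional space $\Ext^1(U,V)$. Let $\xi$ be an eigenvector, with eigenvalue $c\neq0$, and let $E$ be its middle term. The image $c\xi$ of $\xi$ has middle term ${}^\a E$. Since $\xi$ and $c\xi$ have isomorphic middle terms, ${}^\a E\cong E$. \eop

\section{The Fundamental Region}

Every element of $F_\Gamma$ is a positive multiple of an indivisible one. We fix an indivisible $\delta\in F_\Gamma$ throughout this section. Note that $(\delta,e_i)\leq0$ for all $i\in\sI$, and so $\langle\delta,\delta\rangle\leq0$.

\begin{Lem}\label{Weight}
There is an $\a$-invariant linear form $\theta:\bZ\sI\to\bR$ such that, for invariant $\beta\in\bZ\sI$,
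\begin{enumerate}
\item $\theta(\beta)=0$ if and only if $\beta\in\bZ\delta$;
\item if $0<\beta<\delta$ and $\theta(\beta)>0$, then $\langle\beta,\delta-\beta\rangle<0$.
\end{enumerate}
\end{Lem}

\textit{Proof.} The invariant real forms vanishing on $\delta$ make up a vector space, which contains $\theta_0:=\langle\delta,-\rangle-\langle-,\delta\rangle$. As $\delta$ is indivisible, each invariant $\beta\notin\bZ\delta$ is annihilated only by a proper subspace of these forms. Choose $\theta$ outside these countably many subspaces, so that 1.\ holds. Choose it so close to $\theta_0$ that $\theta_0(\beta)<0$ implies $\theta(\beta)<0$ for the finitely many $\beta$ with $0<\beta<\delta$.

Let $\beta$ be as in 2., so that $\theta_0(\beta)\geq0$. Since
$$2\langle\beta,\delta-\beta\rangle=(\beta,\delta-\beta)-\theta_0(\beta),$$
it is enough to show that $(\beta,\delta-\beta)<0$. For $i$ in the support of $\delta$ put $x_i:=\beta_i/\delta_i\in[0,1]$. Summing over the vertices and arrows of this support, we have
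\begin{equation}\label{square}
(\beta,\delta-\beta)=\sum_i x_i(1-x_i)\,\delta_i\,(\delta,e_i)-\sum_{\rho:i\to j}\delta_i\delta_j(x_i-x_j)^2,
\end{equation}
because $x_i(1-x_j)+x_j(1-x_i)=x_i(1-x_i)+x_j(1-x_j)+(x_i-x_j)^2$. The first sum is at most $0$. If the second were zero, then $x_i$ would be constant along arrows as well as on orbits, and hence constant, since the support is connected in $\Gamma$. This is impossible, as $0<\beta<\delta$ and $\delta$ is indivisible. \eop

Fix such a form and write $\theta(X)$ for $\theta(\dv X)$. We call $X$ semistable if $\theta(X)=0$ and $\theta(X')\leq0$ for all subrepresentations $X'$.

\begin{Lem}\label{Semistable}
There is a semistable ii-representation of dimension vector $\delta$.
\end{Lem}

\textit{Proof.} For a representation $X$ let $\mu(X)\geq0$ be the largest value of $\theta$ on a subrepresentation. Since
$$\theta(X'+X'')+\theta(X'\cap X'')=\theta(X')+\theta(X''),$$
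the subrepresentations attaining this value are closed under intersection. Let $t(X)$ be the smallest one. As $\theta$ is invariant, any isomorphism ${}^\a X\to X$ carries ${}^\a t(X)$ onto $t(X)$. So if $X$ is an ii-representation, then so are $t(X)$ and $X/t(X)$.

There are ii-representations of dimension vector $\delta$, for instance the one with all maps zero. Choose one, $X$, with $\mu(X)$ minimal, and suppose that $\mu(X)>0$. Put $U:=t(X)$ and $V:=X/U$. Then $\theta(U)>0$, so $0<\dv U<\delta$, and Lemma \ref{Weight} together with (\ref{Euler}) gives $\Ext^1(U,V)\neq0$. Lemma \ref{Eigen} provides an ii-representation $E$ and a non-split sequence
$$0\to V\to E\xrightarrow{\ \pi\ }U\to0.$$
For $T:=t(E)$ we have, by the choice of $X$,
$$\theta(U)=\mu(X)\leq\mu(E)=\theta(T\cap V)+\theta(\pi(T)).$$
By the definition of $U$, every subrepresentation of $V=X/U$ has $\theta\leq0$, and every proper subrepresentation of $U$ has $\theta<\theta(U)$. Therefore $\pi(T)=U$ and $\theta(T\cap V)=0$. Now $\dv(T\cap V)=\dv T-\dv U$ is invariant and is smaller than $\delta$, so it is zero by Lemma \ref{Weight}. Thus $\pi$ maps $T$ isomorphically onto $U$ and the sequence splits, a contradiction. Hence $\mu(X)=0$. \eop

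The semistable representations are closed under kernels, cokernels and extensions \cite{King}; the point is that the image of a map between two of them is both a quotient and a subrepresentation, and so has $\theta=0$. They therefore form an abelian category, in which every object has finite length and which is preserved by the twist. We write $\soc X$ for the socle of $X$ \emph{in this category}. If $X$ is a non-zero semistable ii-representation, then so is $\soc X$. By Lemma \ref{Weight}, $\dv\soc X$ is then a positive multiple of $\delta$.

\begin{Prop}\label{Fund}
For each $m\geq1$ there is an ii-indecomposable of dimension vector $m\delta$.
\end{Prop}

\textit{Proof.} We construct a semistable ii-representation $X_m$ with
$$\dv X_m=m\delta\qquad\textrm{and}\qquad\dv\soc X_m=\delta.$$
This suffices, for in a decomposition of $X_m$ into two non-zero ii-representations each summand would be semistable and would contribute at least $\delta$ to the socle.

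Lemma \ref{Semistable} gives $X_1$. Given $X_m$, put $Y:=\soc X_m$. We have $\Hom(Y,X_m)\neq0$ and $\langle\delta,m\delta\rangle\leq0$, so $\Ext^1(Y,X_m)\neq0$ by (\ref{Euler}). Lemma \ref{Eigen} gives a non-split sequence
$$0\to X_m\to X_{m+1}\to Y\to0$$
whose middle term is a semistable ii-representation. Its socle meets $X_m$ in $\soc X_m$, and so has dimension vector $\delta$ or $2\delta$. In the second case the socle would map onto $Y$. A surjection from a semisimple object has a section, so the sequence would split. Hence $\dv\soc X_{m+1}=\delta$. \eop

\section{Change of Orientation}

For invariant $\alpha$ let $N_Q(\alpha)\in\{0,1,\ldots,\infty\}$ be the number of isomorphism classes of ii-indecomposables over $k$ of dimension vector $\alpha$. It is zero unless $\alpha>0$. We need two classical results.

\begin{itemize}
\item \emph{Lang's Theorem} (\cite{SS}, I.2.7). Let a connected algebraic group $G$ act on a variety with connected stabilisers, everything being defined over $\bF_q$. Then each Frobenius-stable orbit contains exactly one $G(\bF_q)$-orbit of $\bF_q$-points.
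\item \emph{The Lefschetz principle} (\cite{Mar}, \S2.2). A first-order sentence in the language of rings which holds in $\overline\bF_p$ for every prime $p$ holds in every algebraically closed field.
\end{itemize}

\begin{Prop}\label{Orient}
If $Q'$ is obtained from $Q$ by reversing an $\a$-stable set of arrows, then $N_Q=N_{Q'}$.
\end{Prop}

\textit{Proof.} Fix an invariant $\alpha>0$. The isomorphism classes of dimension vector $\alpha$ are the orbits of $G=\prod_i\mathrm{GL}_{\alpha_i}$ on $R=\bigoplus_{\rho:i\to j}\mathrm{Mat}_{\alpha_j\times\alpha_i}$. The twist acts linearly on $R$ by permuting the matrices, and normalises the action of $G$.

We first count over $\bF_q$. For $x\in R(\bF_q)$, the elements $g\in G(\bF_q)$ with $g\a x=x$ form a coset of the stabiliser of $x$ if the $G(\bF_q)$-orbit of $x$ is $\a$-stable, and otherwise there are none. So the number of $\a$-stable orbits is
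\begin{equation}\label{Burnside}
\frac1{|G(\bF_q)|}\sum_{g\in G(\bF_q)}q^{\dim\ker(g\a-1)}.
\end{equation}
Passing to $Q'$ replaces a direct summand of $R$ by its dual, by means of the trace pairing, which is invariant under both $G$ and $\a$. A matrix and its inverse transpose have fixed spaces of equal dimension. Hence (\ref{Burnside}) is the same for $Q$ and $Q'$.

Next let $k=\overline\bF_p$. Write $\sM_\alpha$ and $\sJ_\alpha$ for the sets of isomorphism classes of ii-representations and of ii-indecomposables of dimension vector $\alpha$, and use primes for $Q'$. The Frobenius map $F$, raising matrix entries to the $p$-th power, permutes these sets with finite orbits and respects direct sums. The stabilisers in $G$ are connected, being open in endomorphism algebras. By Lang's Theorem, the number of fixed points of $F^n$ on $\sM_\alpha$ is therefore (\ref{Burnside}) with $q=p^n$, and it is the same on $\sM'_\alpha$.

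We claim that there is a bijection $\sJ_\alpha\to\sJ'_\alpha$ commuting with $F$. By induction we have such bijections for all $\beta<\alpha$. Unique decomposition into ii-indecomposables combines them into a bijection $\sM_\alpha\setminus\sJ_\alpha\to\sM'_\alpha\setminus\sJ'_\alpha$ commuting with $F$. Subtracting, we see that each $F^n$ has the same finite number of fixed points on $\sJ_\alpha$ as on $\sJ'_\alpha$. These numbers determine how many $F$-orbits there are of each size, and the claim follows.

Finally, for fixed $n$, the inequality $N_Q(\alpha)\geq n$ is a first-order sentence about $k$. Indeed, isomorphism, invariance and the existence of an invariant decomposition are all expressed by quantifying over matrices of bounded size. We have shown that the sentence `$N_Q(\alpha)\geq n$ if and only if $N_{Q'}(\alpha)\geq n$' holds in each $\overline\bF_p$, so it holds in every algebraically closed field. \eop

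\section{Reflections and the Main Theorem}

Let $k_i$ be the one dimensional representation at the vertex $i$. By admissibility, $k_\bi:=\bigoplus_{i\in\bi}k_i$ is the only representation of dimension vector $e_\bi$. It is an ii-indecomposable, so $N_Q(e_\bi)=1$.

We recall the reflection functor at a sink $i$ \cite{BGP}. It replaces $X_i$ by the kernel of $\bigoplus_{\rho:j\to i}X_j\to X_i$ and reverses the arrows at $i$. It gives an equivalence between the representations of the two quivers having no summand $k_i$, and acts on their dimension vectors by the simple reflection at $i$.

\begin{Lem}\label{Reflect}
If $\alpha\neq\pm e_\bi$, then $N_Q(r_\bi\alpha)=N_Q(\alpha)$.
\end{Lem}

\textit{Proof.} By Proposition \ref{Orient} we may assume that every vertex of $\bi$ is a sink. Let $Q'$ be obtained by reversing all arrows at these vertices. No two of them are adjacent, so we may reflect at all of them at once, and the resulting functor commutes with the twist up to isomorphism. The only ii-indecomposable having a summand $k_i$ with $i\in\bi$ is $k_\bi$. We thus obtain a bijection between the remaining ii-indecomposables of $Q$ and of $Q'$, acting as $s_\bi$ on dimension vectors. Hence $N_Q(\alpha)=N_{Q'}(r_\bi\alpha)=N_Q(r_\bi\alpha)$. \eop

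\textit{Proof of Theorem \ref{Main}.} We show by induction on the height of an invariant $\alpha>0$ that $N_Q(\alpha)\neq0$ if and only if $\alpha$ is a root, and that $N_Q(\alpha)=1$ if $\alpha$ is a real root. This holds for the $e_\bi$, so let $\alpha$ be different from these.

Suppose that $(\alpha,e_\bi)>0$ for some $\bi$. Then $r_\bi\alpha<\alpha$, and $N_Q(\alpha)=N_Q(r_\bi\alpha)$ by Lemma \ref{Reflect}. If $r_\bi\alpha$ is not positive, then this number is zero and $\alpha$ is not a root. If it is positive, then $\alpha$ is a root, or a real root, exactly when $r_\bi\alpha$ is, and we use induction.

Otherwise $(\alpha,e_\bi)\leq0$ for all $\bi$, so $(\alpha,\alpha)\leq0$ and $\alpha$ is not a real root. If its support in $\Gamma$ is disconnected, then $\alpha$ is not a root, and every ii-representation of dimension vector $\alpha$ splits along the components, so $N_Q(\alpha)=0$. If the support is connected, then $\alpha\in F_\Gamma$ is a root and $N_Q(\alpha)\neq0$ by Proposition \ref{Fund}.

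It remains to count the summands for a positive real root $\alpha$. Write $\alpha=w(e_\bi)$ with $w$ a product of the maps $s_\bj$. The vectors $w(e_i)$ for $i\in\bi$ are $d_\bi$ distinct real roots of $Q$, permuted cyclically by $\a$. They all have the same sign and their sum is $\alpha$, so they are positive. By what we have just proved, applied to the identity automorphism, there is a unique indecomposable $Z_i$ of dimension vector $w(e_i)$. Uniqueness gives ${}^\a Z_i\cong Z_{\a(i)}$. Therefore $\bigoplus_{i\in\bi}Z_i$ is the ii-indecomposable of dimension vector $\alpha$, and it has
$$d_\bi=\tfrac12(e_\bi,e_\bi)=\tfrac12(\alpha,\alpha)$$
indecomposable summands. \eop

N.B. The introduction of \cite{Hub1} also allows $\a$ to be a graded automorphism of $kQ$, which permutes the vertices admissibly but acts on the spaces of arrows by arbitrary invertible matrices. The proof applies to these with three adjustments. Reversed arrows carry the contragredient action, so that the trace pairing and the reflection functors still respect the twist. Over $\overline\bF_p$ we replace $F$ by a power fixing the matrices of $\a$. In the first-order sentence we also quantify over these matrices.

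\end{document}
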